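# A short proof of the tail characterization of $Q$-polynomial distance-regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jurišić, Terwilliger and Žitnik proved that a nontrivial minimal idempotent of a distance-regular graph of diameter at least 3 is $Q$-polynomial if and only if it is a tail, its dual eigenvalues satisfy a three-term recurrence, and $\theta_0^*$ is not repeated among them. We give a short elementary proof of both directions. Sufficiency is an induction on the degree of a polynomial. Necessity, which the earlier proofs quote from Leonard's theorem, is a dimension count in a four-dimensional space.

## 1. Introduction

Let $\Gamma$ be a distance-regular graph with vertex set $X$, diameter $d$, distance matrices $A_0=I,\ A_1=A,\dots,A_d$, and minimal idempotents $E_0=|X|^{-1}J,\ E_1,\dots,E_d$. The Krein parameters are defined by
$$E_i\circ E_j=|X|^{-1}\sum_{h=0}^d q_{ij}^hE_h,$$
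where $\circ$ is the entrywise product. The ordering $E_1,\dots,E_d$ is *$Q$-polynomial* if $q^1_{ij}$ is zero for $|i-j|>1$ and nonzero for $|i-j|=1$ $(0\le i,j\le d)$. A minimal idempotent $E$ is *$Q$-polynomial* if $E=E_1$ in some such ordering. The *dual eigenvalues* of $E$ are defined by $E=|X|^{-1}\sum_i\theta_i^*A_i$.

**Theorem** (Jurišić, Terwilliger and Žitnik [5, Theorem 1.1]). *Let $d\ge3$ and let $E\neq E_0$ be a minimal idempotent of $\Gamma$. Then $E$ is $Q$-polynomial if and only if the following hold.*

1. *$E$ is a tail: $E\circ E$ is a linear combination of $E_0$, $E$ and at most one other minimal idempotent.*
2. *There are $\beta,\gamma\in\mathbb C$ with $\theta^*_{i-1}-\beta\theta^*_i+\theta^*_{i+1}=\gamma$ for $1\le i\le d-1$.*
3. *$\theta_i^*\ne\theta_0^*$ for $1\le i\le d$.*

We refer to these conditions as (i), (ii) and (iii). Tails were introduced by Lang [6], who treated bipartite graphs.

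### Earlier proofs

The proof of sufficiency in [5] works in the subconstituent algebra and has four stages:

- show that the representation diagram of $E$ is connected;
- derive a tridiagonal relation between $A$ and a dual adjacency matrix $A^*$;
- use the triple product relations and the primary module to show that certain products $E_hA^*E_iA^*E_jA^*E_l$ are nonzero;
- evaluate the relation near a first branch vertex of the diagram, and deduce that two eigenvalues of $\Gamma$ coincide.

Hanson [2, Theorem 5.1] extended the theorem to Leonard pairs. His proof has the same outline, with a shorter nonvanishing step and a different connectivity argument. These are the simplest proofs I know of.

Neither paper proves the necessity of (ii). It is part of Leonard's theorem [7], and they quote it from [1, Theorem 8.1.2] and [8] respectively. The linear-algebraic proofs in [4], [8] and [9, §15] obtain it together with the tridiagonal relations.

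### What is new

The contribution is a simpler proof of the same theorem. For sufficiency, one recurrence, equation (5) below, shows that multiplication by $A$ does not raise the degree of an entrywise polynomial in $E$. The tail condition is exactly the initial case of this recurrence. For necessity, we prove (ii) directly by finding a nonzero vector in the kernel of a map between two four-dimensional spaces.

The proof needs no subconstituent algebra, modules or triple product relations. It also needs no analysis of the representation diagram, no recurrence for the eigenvalues of $\Gamma$, and no appeal to Leonard's theorem. It uses only the following textbook facts [1, §§2.2, 2.3, 4.1]. Here $c_i,a_i,b_i$ are the usual intersection numbers, with $c_0=b_d=0$, and $k_i$ is the row sum of $A_i$.

- **(F1)** The algebra $M=\mathbb C[A]$ has bases $A_0,\dots,A_d$ and $E_0,\dots,E_d$. Moreover $AE_j=\theta_jE_j$, with $\theta_0,\dots,\theta_d$ distinct.
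- **(F2)** $k_ib_i=k_{i+1}c_{i+1}>0$ for $0\le i<d$.
- **(F3)** The number $\operatorname{rank}(E_h)\,q^h_{ij}$ is symmetric in $h,i,j$. (It is $|X|$ times the sum of the entries of $E_h\circ E_i\circ E_j$.)

Several ingredients have precedents, although all are proved below. The lemma in Section 2 is a form of the usual description of the $Q$-polynomial property by polynomials; compare [9, §12]. Identity (4) and the cubic $(y-x)F(x,y)$ also underlie the tridiagonal relation in [5]. The product formula used with (iii) appears in [2], and Hanson [3] builds a chain of invariant subspaces from an Askey–Wilson relation under different hypotheses. A recurrence similar to (5) appears in Vinet and Zhedanov's study of difference operators on infinite grids [10, §4].

## 2. Coordinates

Identify $\sum_i f_iA_i\in M$ with the vector $f=(f_0,\dots,f_d)$. **Products and powers of vectors are taken coordinatewise**, so they correspond to $\circ$. Scalars are regarded as constant vectors. Thus $J$ is the vector $\mathbf 1=(1,\dots,1)$, and $I$ is $(1,0,\dots,0)$.

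By the definition of the intersection numbers, ordinary multiplication by $A$ becomes the tridiagonal operator $L$ given by
$$(Lf)_i=\sum_jL_{ij}f_j=c_if_{i-1}+a_if_i+b_if_{i+1}.$$
By (F1), the vectors $e_j=|X|E_j$ form a basis of eigenvectors of $L$ with distinct eigenvalues. Hence *a subspace is $L$-invariant if and only if it is spanned by some of the $e_j$.* Note that $e_0=\mathbf 1$. Put
$$s=|X|E=(\theta_0^*,\dots,\theta_d^*),\qquad P_n=\operatorname{span}\{\mathbf 1,s,\dots,s^n\}.$$

**Lemma.** *$E$ is $Q$-polynomial if and only if $P_0,\dots,P_d$ are $L$-invariant and $P_d=M$.*

*Proof.* If $P_d=M$, then $\dim P_n=n+1$ for $0\le n\le d$. So the stated conditions hold if and only if the idempotents can be ordered, with $E_1=E$, so that
$$P_n=\operatorname{span}\{e_0,\dots,e_n\}\qquad(0\le n\le d).\tag{1}$$
Fix an ordering with $E_1=E$. Equation (1) holds for $n=0$. If it holds for all $n\le j$, where $j<d$, then
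$$P_{j+1}=P_j+\mathbb C\,se_j,\qquad\text{where}\quad se_j=\sum_hq^h_{1j}e_h.$$
It then holds for $n=j+1$ if and only if $q^{j+1}_{1j}\neq0$ and $q^h_{1j}=0$ for all $h>j+1$. By (F3), these conditions for all $j<d$ say precisely that the ordering is $Q$-polynomial. $\square$

Both directions of the theorem use two formulas. First, for $G\in\mathbb C[x,y]$ define a vector $\langle G\rangle$ by
$$\langle G\rangle_i=\sum_jL_{ij}\,G(s_i,s_j).$$
This is linear in $G$, and on monomials it is
$$\langle x^ay^b\rangle=s^a\,L(s^b).\tag{2}$$

Second, let $\mathcal F$ be the four-dimensional space of symmetric polynomials
$$F(x,y)=\alpha(x^2+y^2)-\beta xy-\gamma(x+y)-\delta.\tag{3}$$
For $F\in\mathcal F$ and $1\le i\le d-1$, subtraction gives
$$F(s_i,s_{i+1})-F(s_{i-1},s_i)=(s_{i+1}-s_{i-1})\bigl(\alpha(s_{i-1}+s_{i+1})-\beta s_i-\gamma\bigr).\tag{4}$$

## 3. Sufficiency

Assume (i)–(iii). In (3) take $\alpha=1$, take $\beta,\gamma$ from (ii), and choose $\delta$ so that $F(s_0,s_1)=0$. By (4), $F(s_i,s_{i+1})=0$ for $0\le i<d$. Since $F$ is symmetric, the cubic $G=(y-x)F$ vanishes at $(s_i,s_j)$ whenever $|i-j|\le1$. Write
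$$G=y^3-g_1(x)\,y^2-g_2(x)\,y-g_3(x),\qquad \deg g_r\le r.$$
Since $L$ is tridiagonal, $\langle y^{n-3}G\rangle=0$ for all $n\ge3$. By (2), this says
$$L(s^n)=g_1(s)\,L(s^{n-1})+g_2(s)\,L(s^{n-2})+g_3(s)\,L(s^{n-3}).\tag{5}$$

The spaces $P_0$ and $P_1$ are spanned by eigenvectors of $L$, and by (i) so is $P_2$. Hence $L(s^n)\in P_n$ for $n\le2$. By (5) and induction, $L(s^n)\in P_n$ for all $n$. So every $P_n$ is $L$-invariant.

By (iii), $P_d$ contains
$$\prod_{i=1}^d\frac{s-s_i}{s_0-s_i}=(1,0,\dots,0)=I.$$
Being $L$-invariant, it contains all the matrix powers of $A$, so $P_d=M$. By the lemma, $E$ is $Q$-polynomial. $\square$

## 4. Necessity

Assume that $E$ is $Q$-polynomial, and apply the lemma. The space $P_2$ is spanned by $e_0$, $s$ and one further $e_j$, which gives (i). The $s_i$ are mutually distinct, because $s_i=s_j$ forces $f_i=f_j$ for every $f\in P_d=M$. This gives (iii).

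To prove (ii), define $DF=\langle(y-x)F\rangle$ for $F\in\mathcal F$. By (2) and the invariance of $P_0,\dots,P_3$, this is a linear map
$$D:\mathcal F\longrightarrow P_3$$
between spaces of dimension four. Given $F\in\mathcal F$, put
$$w_i=k_ib_i\,(s_{i+1}-s_i)\,F(s_i,s_{i+1})\quad(0\le i<d),\qquad w_{-1}=w_d=0.$$
By (F2) and the symmetry of $F$,
$$k_i\,(DF)_i=w_i-w_{i-1}\qquad(0\le i\le d).\tag{6}$$
Summing gives $\sum_ik_i(DF)_i=0$, so $\mathbf 1$ is not in the image of $D$. Thus $D$ is not surjective, and there is a nonzero $F\in\mathcal F$ with $DF=0$.

For this $F$, equation (6) shows that every $w_i$ is zero. Hence $F(s_i,s_{i+1})=0$ for $0\le i<d$. Write $F$ as in (3). Since $s_{i+1}\neq s_{i-1}$, equation (4) gives
$$\alpha(s_{i-1}+s_{i+1})=\beta s_i+\gamma\qquad(1\le i\le d-1).\tag{7}$$

Suppose $\alpha=0$. As $d\ge3$, we may take $i=1,2$ in (7), and $s_1\ne s_2$ gives $\beta=\gamma=0$. Then $F(s_0,s_1)=0$ gives $\delta=0$, contradicting $F\ne0$. So $\alpha\neq0$, and dividing (7) by $\alpha$ gives (ii). $\square$
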